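\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfC}{\mathbf C}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcW}{\mathcal W}
\DeclareMathOperator{\Vect}{Vect}

\title{Global bifurcations in the two-sphere:\\ functional invariants with four parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an open set of four-parameter families of vector fields on the two-sphere whose weak topological classification has a functional invariant. The invariant is a homeomorphism of a segment, and every smooth increasing diffeomorphism occurs. The first example of a functional invariant, due to Ilyashenko, Kudryashov and Schurov, needed six parameters; later examples needed five. Our invariant is the transition map between a separatrix loop and a parabolic cycle of a single degenerate vector field. It is recovered from the numbers of intersection points of curves of sparkling saddle connections.
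\end{abstract}

\section{Introduction: the cost of a functional invariant}

Arnold conjectured that generic finite-parameter families of vector fields on $S^2$ are structurally stable \cite{AAIS}. Ilyashenko, Kudryashov and Schurov \cite{IKS} disproved this. They found an open set of three-parameter families with a numerical invariant, and an open set of six-parameter families with a functional invariant. They asked for the least number of parameters with which functional invariants occur.

Much has been learned since then. Generic local one-parameter families are structurally stable \cite{St,IS,GIS}. Three-parameter families may have many, and even infinitely many, numerical invariants \cite{GK1,GK2}; see also \cite{GKS,IMS}. Goncharuk and Kudryashov \cite{GK2} obtained functional invariants with five parameters, and they report an independent five-parameter construction by Dukov and Ilyashenko. For semilocal bifurcations there is an example with nine parameters \cite{I}. To our knowledge, five is the least number reached so far. Here we lower it to four.

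The functional invariants in \cite{IKS,GK2} come from a class of degenerate vector fields with several numerical invariants that survive when a parameter is added. Along the new parameter, one invariant is a function of another. To reach four parameters in this way one needs such a class of codimension three, and we know of none. We use a different mechanism. Our families meet a class of codimension four at a single point, and the invariant is determined by the vector field at this point.

\subsection{Basic definitions and notation}

Let $\Vect(S^2)$ be the space of $C^3$ vector fields on the oriented sphere. Let $\mcV_k(S^2)$ be the space of families $V=\{v_\alpha\}$ over an open ball $B\subset\R^k$ that are $C^3$ in $(\alpha,x)$, with the uniform $C^3$ topology.

\begin{definition}
Families $V$ and $\tilde V$ are \emph{weakly topologically equivalent} if there is a homeomorphism $h$ of their bases with the following property. For each $\alpha$, some homeomorphism $H_\alpha$ of the sphere takes the oriented orbits of $v_\alpha$ to those of $\tilde v_{h(\alpha)}$.
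\end{definition}

Nothing is required of the dependence of $H_\alpha$ on $\alpha$. Hence an invariant of weak equivalence is also an invariant of the moderate equivalence of \cite{IKS} and of the equivalence with tracking of separatrices used in \cite{GK2}. (If $H_\alpha$ is required to be continuous in $\alpha$, the problem is different: functional invariants then occur already with two parameters, see \cite{GI}.)

The \emph{characteristic number} of a saddle with eigenvalues $\lambda_-<0<\lambda_+$ is $|\lambda_-|/\lambda_+$. A limit cycle is \emph{parabolic} if its Poincar\'e map has the form $x+ax^2+\dots$ with $a\ne0$. We write $f=\Theta(g)$ if $f/g$ lies between two positive constants. The letter $\kappa$ stands for a small positive constant that may decrease from line to line. Objects related to $\tilde V$ carry a tilde.

\subsection{Main results}

\begin{theorem}\label{thm:main}
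There is a non-empty open set $\mcU\subset\mcV_4(S^2)$ whose weak topological classification has a functional invariant. This invariant is an increasing homeomorphism $f_V$ of $[0,1]$ that restricts to a $C^1$ diffeomorphism of $(0,1)$. Every increasing $C^\infty$ diffeomorphism of $[0,1]$ equals $f_V$ for some $C^\infty$ family $V\in\mcU$.
\end{theorem}

The theorem therefore also holds in the class of $C^k$ families for every $3\le k\le\infty$. In terms of germs, as in \cite{IKS}, it gives the following.

\begin{theorem}\label{thm:germ}
For every positive integer $d'$, the weak topological classification of the families from $\mcU$ has as an invariant a germ of a continuous map $(\R_+,a)\to(\R_+^{d'},b)$. Every smooth germ of this kind, with any positive $a$ and $b$, is realized.
\end{theorem}

Invariants of this form required $2d'+4$ parameters in \cite{IKS} and five parameters in \cite{GK2}. We do not prove that four is the minimum; see Section~\ref{sec:persp}.

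Several ingredients come from earlier work. The double logarithmic asymptotics of sparkling connections is from \cite{IKS}. The separatrix graph ``ears'' and its synchronizing subfamily are from \cite{GKS}. The rectifying chart near a loop, and the use of irrational rotations to detect fine invariants, appear in \cite{GK1}. In \cite{GK2} two loops are combined with a parabolic cycle, in a different position, and the dependence of characteristic numbers on the parameter of the cycle gives a sequence of numerical invariants. The time chart near a parabolic cycle is classical; see \cite{GIS}. The new step is to use one series of bifurcation curves as a supply of straight lines of all positive slopes, which probe the shape of another series.

\section{The invariant}

In this section we define the invariant, state its invariance as Theorem~\ref{thm:inv}, and deduce Theorems~\ref{thm:main} and~\ref{thm:germ}.

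\subsection{A class of degenerate vector fields of codimension four}

A vector field $v$ is of \emph{class $\bfM$} if it has the following phase portrait. Its singular points are all hyperbolic. They are five saddles $E,L,R,I,J$, three sources $Q_0,Q_E,Q_I$, and four sinks $A_0,A_E,A_J,A_*$. It has exactly two periodic orbits: a parabolic cycle $\gamma$ and a hyperbolic repelling cycle $\gamma_*$. The saddles $L$ and $R$ have separatrix loops $l$ and $r$, and a connection $b$, the \emph{bridge}, goes from $L$ to $R$. The separatrices behave as follows.

\begin{center}
\begin{tabular}{c|l|l}
 & stable separatrices & unstable separatrices\\ \hline
$E$ & both come from $Q_E$ & one tends to $A_E$, one winds onto $l$\\
$L$ & $l$, and one that comes from $Q_0$ & $l$ and $b$\\
$R$ & $r$ and $b$ & $r$, and one that tends to $A_0$\\
$I$ & one comes from $Q_I$, one winds off $r$ & both wind onto $\gamma$\\
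$J$ & one winds off $\gamma_*$, one winds off $\gamma$ & both tend to $A_J$
\end{tabular}
\end{center}

The \emph{interior} of a loop is the disc that it bounds on the side free of the other two separatrices of its saddle. We require the following.
\begin{enumerate}
\item The characteristic numbers $\lambda$ of $L$ and $\rho$ of $R$ satisfy $\lambda>1>\rho$.
\item The points $Q_0,A_0$ lie outside both loops, and $E,Q_E,A_E$ lie inside $l$.
\item The cycle $\gamma$ lies inside $r$. The annulus between them contains $I$ and $Q_I$. The disc inside $\gamma$ contains $J$, $A_J$ and $\gamma_*$. The only singular point inside $\gamma_*$ is $A_*$.
\item The curves $r$ and $\gamma_*$ run counterclockwise around their interiors, while $l$ and $\gamma$ run clockwise.
\end{enumerate}
The graph $l\cup b\cup r$ is the graph ``ears'' of \cite{GKS}. Since $l$ and $r$ run in opposite directions, the orbits that come to the bridge after passing along $l$, and those that leave the bridge to pass along $r$, lie on opposite sides of the bridge. The cycle $\gamma_*$ does not bifurcate; it only serves as a tag, in the sense of \cite{GK2}. Put
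\[
\Lambda_l=\log\lambda,\qquad \Lambda_r=-\log\rho,\qquad \nu=\Lambda_r/\Lambda_l .
\]

\subsection{The transition function}

Take a cross-section $\Gamma_r$ to $r$ with a chart $x$ that vanishes on $r$ and is positive inside. Take a cross-section $\Gamma_\gamma$ to $\gamma$ with a chart $x$ that vanishes on $\gamma$ and is positive inside. Let $P_r$ and $P_\gamma$ be the Poincar\'e maps. For small $x>0$ on $\Gamma_r$ and small $x<0$ on $\Gamma_\gamma$, respectively, put
\begin{equation}\label{eq:charts}
\xi(x)=\lim_{n\to\infty}\left(\frac{\log(-\log P_r^{-n}(x))}{\Lambda_r}-n\right),\qquad
\zeta'(x)=\lim_{n\to\infty}\frac{(P_\gamma^n)'(x)}{P_\gamma^{n+1}(x)-P_\gamma^n(x)} .
\end{equation}

\begin{lemma}\label{lem:charts}
These limits exist and define $C^1$ functions $\xi$ and $\zeta$, the latter up to a constant. They satisfy $\xi'<0<\zeta'$, $\xi\circ P_r=\xi-1$ and $\zeta\circ P_\gamma=\zeta+1$.
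\end{lemma}

The lemma is proved in Section~\ref{sec:asym}. Choose closed transversals $C_l$ and $C_r$ just inside the loops, and $C_\gamma$ just outside $\gamma$. Modulo $1$, the functions $\xi$ and $\zeta$ extend along orbits to $C^1$ diffeomorphisms
\[
\xi\colon C_r\to\R/\Z,\qquad \zeta\colon C_\gamma\to\R/\Z .
\]
The function $\xi$ grows towards $r$ and orbits move away from $r$, so on $C_r$ it increases in the direction of $r$. The function $\zeta$ grows towards $\gamma$ and orbits approach $\gamma$, so on $C_\gamma$ it increases against the direction of $\gamma$. Thus both charts increase counterclockwise.

A stable separatrix of $I$ meets $C_r$ at a point $O_0$. The unstable ones meet $C_\gamma$ at points $O_1$ and $O_2$. The orbits through $C_r\setminus\{O_0\}$ fill one of the two open arcs of $C_\gamma$ bounded by $O_1$ and $O_2$; the orbits through the other arc come from $Q_I$. Number the points so that the former arc goes counterclockwise from $O_1$ to $O_2$. Let $\chi$ be the correspondence map from this arc to $C_r\setminus\{O_0\}$.

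Add constants to the charts so that $\xi(O_0)=\zeta(O_1)=0$, and put $\theta=\zeta(O_2)\in(0,1)$.

\begin{definition}
The \emph{transition function} of $v\in\bfM$ is the increasing $C^1$ diffeomorphism
\[
\varphi=\xi\circ\chi\circ\zeta^{-1}\colon(0,\theta)\to(0,1),
\]
extended by continuity to $[0,\theta]$.
\end{definition}

A small perturbation supported between $C_r$ and $C_\gamma$ changes $\chi$ and keeps both charts, up to additive constants. So $\varphi$ is not determined by the germs of $v$ at its singular points, loops and cycles.

\subsection{Unfoldings}\label{sub:unf}

Fix a small neighborhood $\mcW\subset\Vect(S^2)$ of a field $v\in\bfM$. For the fields in $\mcW$ the singular points and $\gamma_*$ persist, and we keep their names. The separatrices that tend to a source, a sink or $\gamma_*$ still do so. The circles $C_l,C_r,C_\gamma$ remain transversal, and the phase portrait between $C_r$ and $C_\gamma$ does not change. The chain recurrent set of $v$ consists of the singular points and $l,r,\gamma,\gamma_*$. Hence all periodic orbits and separatrix loops of the fields in $\mcW$ lie near these four curves.

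The connections $l,r,b$ split into stable and unstable separatrices $l^s,l^u$, $r^s,r^u$, $b^s,b^u$. Take cross-sections $\Gamma_l$ and $\Gamma_b$ to $l$ and $b$. Using the first intersections of the separatrices with the cross-sections, define four numbers.
\begin{itemize}
\item On $\Gamma_r$, shift the chart so that it vanishes on $r^s$. Let $\eps_r$ be the coordinate of $r^u$.
\item On $\Gamma_l$, take a chart that grows inwards, shifted so that it vanishes on $l^u$. Let $\eps_l$ be the coordinate of $l^s$.
\item On $\Gamma_b$, take a chart $x$ that grows towards the side of the orbits that have passed along $l$. Let $\sigma=x(b^s)-x(b^u)$.
\item Let $\delta$ be the minimum of $P_\gamma(x)-x$ near $x=0$.
\end{itemize}
Put $\Sigma=(\eps_l,\eps_r,\sigma,\delta)$. The fields in $\mcW$ with $\Sigma=0$ are of class $\bfM$.

If $\eps_r\ge0$, then $P_r(x)>x$ for small $x>0$, because $\rho<1$. So there are no periodic orbits near $r$. If $\eps_r>0$, then $r^u$ spirals inwards and crosses $C_r$, while $r^s$ comes from $\Gamma_b$, on the negative side of $b^s$. If $\eps_r<0$, then $r^u$ tends to $A_0$, while $r^s$ stays near $r$ in negative time. The same holds for $l$ with time reversed. In particular, $l^u$ leaves a neighborhood of $l$ only if $\eps_l>0$, and then it meets $\Gamma_b$ on the positive side of $b^u$. No orbit meets $\Gamma_b$ twice.

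\begin{definition}
A family $V\in\mcV_4(S^2)$ is of \emph{class $\bfC$} if it lies in one of the neighborhoods $\mcW$ and the following holds.
\begin{enumerate}
\item The map $\alpha\mapsto\Sigma(v_\alpha)$ has exactly one zero, and this zero is non-degenerate. Near it we use the coordinates $\alpha=(\eps_l,\eps_r,\sigma,\delta)$.
\item In these coordinates, $\nu':=\partial_\delta\nu(0)>0$.
\end{enumerate}
\end{definition}

From now on $\nu,\Lambda_l,\Lambda_r$ without an argument denote the values at $\alpha=0$, and a prime on an expression in them denotes $\partial_\delta$ at $\alpha=0$.

\begin{theorem}\label{thm:inv}
If two families $V,\tilde V\in\bfC$ are weakly topologically equivalent, then the fields $v_0$ and $\tilde v_0$ have the same transition function: $\theta=\tilde\theta$ and $\varphi=\tilde\varphi$.
\end{theorem}

The proof allows any choice of cross-sections and circles for either family. So it also shows that $\varphi$ does not depend on these choices.

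\subsection{Realization}

\begin{proposition}\label{prop:real}
Let $\theta\in(0,1)$, and let $\varphi\colon[0,\theta]\to[0,1]$ be an increasing $C^\infty$ diffeomorphism. Then $\varphi$ is the transition function of $v_0$ for some $C^\infty$ family in the interior of $\bfC$.
\end{proposition}

\begin{proof}
We glue a field of class $\bfM$ from three $C^\infty$ pieces with transversal boundaries and with the phase portraits described above.

The first piece is the disc outside $C_r$. Let the field be $\dot x=x$, $\dot y=-\rho y$ near $R$, and close the loop $r$ by a flow box so that $P_r(x)=x^\rho$. Then $\xi=\log(-\log x)/\Lambda_r$ up to a constant, and $\xi$ is a $C^\infty$ chart on $C_r$.

The second piece is the annulus that contains $I$ and $Q_I$. Let the field be linear near $I$, with eigenvalues $\pm1$. Then $\chi$ extends to a $C^\infty$ diffeomorphism of the closed arc $O_1O_2$ onto the circle $C_r$ cut at $O_0$.

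The third piece is the disc inside $C_\gamma$, with $P_\gamma(x)=x/(1-x)$. Then $\zeta=-1/x$ up to a constant, and $\zeta$ is a $C^\infty$ chart on $C_\gamma$.

Using collars given by the flows, we may glue the pieces by any orientation preserving $C^\infty$ diffeomorphisms of the circles. The result is a $C^\infty$ field $v\in\bfM$. Since $\theta<1$, we can glue along $C_\gamma$ so that $\zeta=\varphi^{-1}\circ\xi\circ\chi$ on the arc $O_1O_2$. Then the transition function is $\varphi$.

Let $w_1,\dots,w_4$ be fields that push orbits to one side in small disjoint flow boxes on $l,r,b,\gamma$, with $w_4$ pushing inwards. Add to $w_4$ the field $\psi y\,\partial_y$, where $\psi$ is a bump function in the linear chart near $R$, $\psi(R)=1$. This term keeps the axes invariant and decreases $\rho$. For the family $v+\sum\alpha_iw_i$, the Jacobi matrix of $\Sigma$ at zero is diagonal and non-degenerate, and $\nu'>0$. Restrict this family to a small ball and rescale the ball to $B$. For every nearby family, the map $\alpha\mapsto\Sigma(v_\alpha)$ is $C^1$-close to a linear isomorphism. So it has a unique zero, this zero is non-degenerate, and $\nu'>0$ there.
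\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:germ}]
Let $\mcU$ be the interior of $\bfC$, and put $f_V(y)=\varphi(\theta y)$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:inv} and Proposition~\ref{prop:real}.

For Theorem~\ref{thm:germ}, fix distinct points $y_0,\dots,y_{d'}\in(0,1)$. Put $a=f_V'(y_0)$, and take the germ
\[
a+t\mapsto\bigl(f_V'(y_1+t),\dots,f_V'(y_{d'}+t)\bigr).
\]
It is an invariant. Any smooth positive germs at $y_0,\dots,y_{d'}$ extend to a smooth positive function on $[0,1]$ with integral $1$, and such a function equals $f'_V$ for some $V\in\mcU$.
\end{proof}

\section{Two equivalent families}\label{sec:two}

In this section we prove Theorem~\ref{thm:inv} modulo Lemmas~\ref{lem:charts}, \ref{lem:surface} and~\ref{lem:asym}, which are proved in Section~\ref{sec:asym}. Fix families $V,\tilde V\in\bfC$ and a weak equivalence $(h,H_\alpha)$ between them.

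\subsection{A heuristic description}

The base contains a surface $\Pi$ on which $\gamma$ has vanished and both loops are broken, by amounts that are roughly powers of $\sigma$. Put $u=\log(-\log\sigma)$. On $\Pi$, separatrices make about
\[
p\approx u/\Lambda_r(\delta),\qquad q\approx u/\Lambda_l(\delta),\qquad \tau\approx\mathrm{const}/\sqrt\delta
\]
turns near $r$, $l$ and $\gamma$. Sparkling connections occur when one of these numbers is an integer. The curves $p\in\Z$ and $\tau\in\Z$ form a grid. Each cell of the grid contains a curve of connections from $R$ to $J$, which is almost a copy of the graph of $\varphi$.

The curves $q\in\Z$ are given by $\nu(\delta)p\approx\mathrm{const}$. In a distant cell they are almost straight. Since $\nu'>0$, their slope $dp/d\tau$ is positive and proportional to $p/\tau^3$. So every line of positive slope is approximated by one of these curves in some cell. The homeomorphism $h$ preserves the number of points where such a curve meets the copy of the graph. These numbers determine $\varphi$.

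\subsection{A topologically distinguished surface}

Let $\Pi$ be the set of small $\alpha$ such that $\delta>0$, $l^u=b^s$ and $b^u=r^s$. On this set $\eps_l,\eps_r,\sigma$ are positive.

\begin{proposition}\label{prop:dist}
We have $h(0)=0$, and $h$ takes the germ of $\Pi$ at $0$ onto the germ of $\tilde\Pi$. For small $\alpha\in\Pi$, the map $H_\alpha$ preserves the orientation of the sphere. It takes each saddle, the source $Q_I$, and the separatrix through $O_1$ to the objects of the same name.
\end{proposition}

\begin{proof}
The field $\tilde v_{h(0)}$ has two saddles with loops, a connection between them, and a semistable cycle. By Section~\ref{sub:unf}, the loops force $\tilde\eps_l=\tilde\eps_r=0$. The connection then forces $\tilde\sigma=0$. There are no periodic orbits near the loops, so the semistable cycle forces $\tilde\delta=0$. Hence $h(0)=0$.

We claim that a small $\alpha$ lies in $\Pi$ if and only if $v_\alpha$ has exactly one periodic orbit and has two connections that go from one saddle to another. By the table, only $L$ or $I$ can be the start of two connections, and only $R$ can be the end of two. No orbit goes from $I$ to $R$, since orbits cross $C_r$ inwards. So the two connections exist if and only if $\{l^u,b^u\}=\{b^s,r^s\}$. By the order of these separatrices on $\Gamma_b$, this means $l^u=b^s$ and $b^u=r^s$. In that case $\eps_l,\eps_r>0$, so $\gamma_*$ is the only periodic orbit if and only if $\delta>0$. This proves the claim, and with it the statement on $\Pi$.

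Let $\alpha\in\Pi$. The two connections distinguish $L$ and $R$. The map $H_\alpha$ takes $\gamma_*$ to $\tilde\gamma_*$, and the side with one singular point to the side with one singular point. Both cycles run counterclockwise, so $H_\alpha$ preserves orientation. The saddle $J$ is the only one with a separatrix that winds off $\gamma_*$. Both stable separatrices of $E$ come from the same source, and those of $I$ do not. The source $Q_I$ is the only one that emits no separatrix of $E$ or $L$. Finally, the separatrix from $Q_I$ to $I$ and the orientation distinguish the two unstable separatrices of $I$.
\end{proof}

\begin{lemma}\label{lem:surface}
Near $0$, the set $\Pi$ is the graph of a $C^1$ map $(\sigma,\delta)\mapsto(\eps_l,\eps_r)$, defined for all small positive $\sigma$ and $\delta$. Moreover, $\eps_l$, $\eps_r$, $\sigma$ and their first derivatives in the coordinates $(u,\delta)$, $u=\log(-\log\sigma)$, are $O(\sigma^\kappa)$.
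\end{lemma}

A \emph{box} is a subset of $\Pi$ of the form $\{u>u_0,\ 0<\delta<\delta_0\}$. We replace $\Pi$ and $\tilde\Pi$ by small boxes.

\subsection{Sparkling saddle connections and their phases}

We use the charts $\xi$ and $\zeta$ of the field $v_0$ on the circles $C_r$ and $C_\gamma$. The construction of $\xi$, applied to $-v_0$ and $l$, gives a chart $\xi_l$ on $C_l$. For $\alpha\in\Pi$ let $O_E(\alpha)\in C_l$ be the point of the unstable separatrix of $E$, and let $O_J(\alpha)\in C_\gamma$ be the point of the stable separatrix of $J$. Define the \emph{phases}
\[
p=\xi(r^u\cap C_r)-\xi(O_0),\qquad
q=\xi_l(l^s\cap C_l)-\xi_l(O_E),\qquad
\tau=\zeta(O_J)-\zeta(O_1),
\]
where all points depend on $\alpha$. Since $\Pi$ is simply connected, we may lift the phases to real-valued $C^1$ functions. Each is defined up to an additive integer.

Let $\varphi_\alpha\colon(0,\theta(\alpha))\to(0,1)$ be the map $\chi$ of the field $v_\alpha$, written in the charts $\zeta-\zeta(O_1(\alpha))$ and $\xi-\xi(O_0(\alpha))$. It is increasing, it is $C^1$ jointly in $\alpha$ and its argument, and $\varphi_0=\varphi$. Let $\{\cdot\}$ denote the fractional part. By the definitions,
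\begin{equation}\label{eq:events}
\begin{aligned}
p\in\Z&\iff\text{there is a connection from $R$ to $I$;}\\
q\in\Z&\iff\text{there is a connection from $E$ to $L$;}\\
\tau\in\Z&\iff\text{the separatrix through $O_1$ tends to $J$;}\\
\{\tau\}>\theta(\alpha)&\iff\text{a separatrix of $J$ comes from $Q_I$;}\\
0<\{\tau\}<\theta(\alpha),\ \{p\}=\varphi_\alpha(\{\tau\})&\iff\text{there is a connection from $R$ to $J$.}
\end{aligned}
\end{equation}
By Proposition~\ref{prop:dist}, both $h$ and $h^{-1}$ preserve each of these conditions.

\begin{lemma}[Asymptotic Lemma]\label{lem:asym}
There is a constant $\mu>0$ such that, as $\alpha\to0$ in $\Pi$,
\begin{align}
\partial_up&=1/\Lambda_r+o(1),&\partial_\delta p&=u\bigl((1/\Lambda_r)'+o(1)\bigr),\label{eq:p}\\
\partial_uq&=1/\Lambda_l+o(1),&\partial_\delta q&=u\bigl((1/\Lambda_l)'+o(1)\bigr),\label{eq:q}\\
\partial_u\tau&=O(\sigma^\kappa\delta^{-3/2}),&\partial_\delta\tau&=-(\mu+o(1))\,\delta^{-3/2}.\label{eq:tau}
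\end{align}
\end{lemma}

These estimates show that $p$ and $q$ are bounded on the side $u=u_0$ of a small box, and that $\tau$ is bounded on the side $\delta=\delta_0$. Integrating from these sides, we get
\begin{equation}\label{eq:rough}
p=\Theta(u)+O(1),\qquad q=\Theta(u)+O(1),\qquad \tau=\Theta(\delta^{-1/2})+O(1).
\end{equation}

\begin{lemma}\label{lem:floor}
The lifts $\tilde p,\tilde q,\tilde\tau$ can be chosen so that, on $\Pi$ near $0$,
\[
\lfloor\tilde p\circ h\rfloor=\lfloor p\rfloor,\qquad
\lfloor\tilde q\circ h\rfloor=\lfloor q\rfloor,\qquad
\lfloor\tilde\tau\circ h\rfloor=\lfloor\tau\rfloor .
\]
\end{lemma}

\begin{proof}
Take boxes $\Pi_1$ and $\tilde\Pi_2$ with $\tilde\Pi_2\subset h(\Pi_1)\subset\tilde\Pi$. By \eqref{eq:p} and \eqref{eq:rough}, in any small box and for large $m$, the set $\{p=m\}$ is a graph over the $\delta$-interval, and $\{m<p<m+1\}$ is a connected strip between two such graphs. The same holds for $\tilde p$.

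By \eqref{eq:events}, the function $\tilde p\circ h$ equals an integer $j(m)$ on $\Pi_1\cap\{p=m\}$, and takes no integer values on the strips. Hence $|j(m+1)-j(m)|\le1$. The curves $\{p=m\}$ contain points that tend to $0$ as $m\to\infty$. Therefore $j(m)\to\infty$, and the images of these curves meet $\tilde\Pi_2$ for large $m$. The function $p\circ h^{-1}$ is constant on each connected curve $\tilde\Pi_2\cap\{\tilde p=j\}$, so $j(m)$ is injective for large $m$. It follows that $j(m)=m+\mathrm{const}$ for large $m$, and that the strips are shifted in the same way. This proves the statement for $p$. The proof for $q$ is the same.

The difference $\lfloor\tilde\tau\circ h\rfloor-\lfloor\tau\rfloor$ is locally constant where $\tau\notin\Z$, by the third line of \eqref{eq:events}. Near a point where $\tau=k\in\Z$, the inequality $\tau<k$ is equivalent to the fourth condition in \eqref{eq:events}, and likewise for $\tilde\tau$. So the difference is locally constant there too. Hence it is constant on $\Pi_1$.
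\end{proof}

\subsection{Rescaling}

\begin{lemma}\label{lem:resc}
Let $\alpha_j=(u_j,\delta_j)\in\Pi$ tend to $0$, with $u_j\delta_j^{3/2}\to\beta\in(0,\infty)$. Let $m_j,k_j,n_j$ be the integer parts of $p,\tau,q$ at $\alpha_j$, and put $X=p-m_j$, $Y=\tau-k_j$. After passing to a subsequence, there is $z\in\R$ with the following property. For any square $\Omega\subset\R^2$ and large $j$, the map $(X,Y)$ is a diffeomorphism of the full preimage of $\Omega$ in $\Pi$ onto $\Omega$. In this chart,
\begin{equation}\label{eq:resc}
\alpha\to0,\qquad q-n_j\to z+\nu(X-sY)\quad\text{in }C^1(\Omega),\qquad\text{where } s=\frac{\beta\nu'}{\mu\nu\Lambda_r}.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence along which the fractional parts of the phases at $\alpha_j$ converge. Substitute $u=u_j+U$ and $\delta=\delta_j-\delta_j^{3/2}S$. On compact subsets of the $(U,S)$-plane, $\alpha\to0$ in $C^1$ by Lemma~\ref{lem:surface}, and $\sigma^\kappa\delta^{-3/2}=O(\sigma^\kappa u)\to0$. By Lemma~\ref{lem:asym}, uniformly on these subsets,
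\[
dp\to\frac{dU}{\Lambda_r}-\beta\Bigl(\frac1{\Lambda_r}\Bigr)'dS,\qquad
dq\to\frac{dU}{\Lambda_l}-\beta\Bigl(\frac1{\Lambda_l}\Bigr)'dS,\qquad
d\tau\to\mu\,dS .
\]
Thus $(X,Y)$ tends locally in $C^1$ to an invertible affine function of $(U,S)$. Since $1/\Lambda_l=\nu/\Lambda_r$ for all $\alpha$, we have $dq-\nu\,dp\to-(\beta\nu'/\Lambda_r)\,dS$. This gives \eqref{eq:resc}.

It remains to check that $U$ and $S$ are bounded on the full preimage of $\Omega$. Let $(u,\delta)$ be a point of the preimage. By \eqref{eq:rough}, $u=\Theta(u_j)$ and $\delta=\Theta(\delta_j)$. Join this point to $\alpha_j$ by two segments parallel to the axes. By \eqref{eq:tau}, the phase $\tau$ changes by $o(1)$ along the $u$-segment. Its total change is bounded, so $\delta-\delta_j=O(\delta_j^{3/2})$. By \eqref{eq:p}, the phase $p$ then changes by $O(1)$ along the $\delta$-segment. Its total change is bounded, so $u-u_j=O(1)$.
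\end{proof}

\subsection{Counting intersections}

Put
\[
N(s,c)=\#\{y\in(0,\theta)\mid\varphi(y)-sy=c\}.
\]
This is the number of points where the graph $x=\varphi(y)$ meets the line $x=sy+c$.

\begin{proposition}\label{prop:count}
We have $N(s,c)=\tilde N(s,c)$ for almost all $(s,c)$ with $s>0$.
\end{proposition}

\begin{proof}
Fix $s>0$ such that $\nu s$ is irrational. Since $\nu'>0$, there is a sequence $\alpha_j$ as in Lemma~\ref{lem:resc} with this value of $s$. By Lemma~\ref{lem:floor}, the points $h(\alpha_j)=(\tilde u_j,\tilde\delta_j)$ give the same integers $m_j,k_j,n_j$. By \eqref{eq:rough},
\[
\tilde u_j\tilde\delta_j^{3/2}=\Theta(m_j/k_j^3)=\Theta(1).
\]
So Lemma~\ref{lem:resc} applies to both families along a subsequence. We obtain two affine functions
\[
\ell=z+\nu(X-sY),\qquad \tilde\ell=\tilde z+\tilde\nu(X-\tilde sY).
\]

\emph{The two functions coincide.} By \eqref{eq:events} and Lemma~\ref{lem:floor}, for large $j$ the map $h$ takes the point with given coordinates $(X,Y)\in\Z^2$ to the point with the same coordinates. It also preserves the integer part of $q$. Hence at each point of $\Z^2$, no integer lies strictly between the values of $\ell$ and $\tilde\ell$. In particular, $\ell-\tilde\ell$ is bounded, so $\tilde\nu=\nu$ and $\tilde s=s$. The set $\ell(\Z^2)$ is dense modulo $1$, so the constant $\ell-\tilde\ell$ is zero.

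\emph{The counts coincide.} Fix integers $m,k,n$. Let $Z_j$ be the set of $\alpha\in\Pi$ such that $v_\alpha$ has a connection from $R$ to $J$ and
\[
\lfloor p\rfloor=m_j+m,\qquad\lfloor\tau\rfloor=k_j+k,\qquad q=n_j+n .
\]
The sets $Z_j$ and $\tilde Z_j$ tend to $0$. By \eqref{eq:events} and Lemma~\ref{lem:floor}, $h(Z_j)=\tilde Z_j$ for large $j$.

In the coordinates $x=X-m$, $y=Y-k$, the set $Z_j$ is given by
\begin{equation}\label{eq:system}
0<y<\theta(\alpha),\qquad x=\varphi_\alpha(y),\qquad x-sy=c+e_j(x,y),
\end{equation}
where $c=(n-z)/\nu-m+sk$. Here $\alpha=\alpha(x,y)$ and $e_j$ tend to zero in $C^1$.

Call a number $c$ \emph{regular} if it is a regular value of $\varphi(y)-sy$ on $(0,\theta)$ and differs from the values $0$ and $1-s\theta$ at the endpoints. In this case the line $x=sy+c$ meets the closed graph of $\varphi$ at $N(s,c)<\infty$ points, all interior and transversal. The functions $\varphi_\alpha$ are increasing, take values in $(0,1)$, and tend to $\varphi$. So all limit points of solutions of \eqref{eq:system} are among these intersection points. Near each of them the system converges in $C^1$ to a non-degenerate one, and has exactly one solution for large $j$. Thus $\#Z_j=N(s,c)$ for large $j$.

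We conclude that $N(s,c)=\tilde N(s,c)$ for all $c=(n-z)/\nu-m+sk$ that are regular for both families. Numbers of this form are dense, because $\nu s$ is irrational. The numbers that are regular for both families form an open set, which has full measure by Sard's theorem. Both counts are locally constant on this set. Hence they agree on all of it.
\end{proof}

\subsection{A graph is determined by its intersections with lines}

Statements of the following kind are known in integral geometry, see \cite{Ri}. We give a direct proof of the version that we need.

\begin{lemma}\label{lem:crofton}
Let $\varphi\colon[0,\theta]\to[0,1]$ and $\tilde\varphi\colon[0,\tilde\theta]\to[0,1]$ be increasing homeomorphisms, $C^1$ in the open intervals. If $N(s,c)=\tilde N(s,c)$ for almost all $(s,c)$ with $s>0$, then $\theta=\tilde\theta$ and $\varphi=\tilde\varphi$.
\end{lemma}

\begin{proof}
For regular $c$, the number $N(s,c)$ is odd if and only if $c$ lies between $0$ and $1-s\theta$. Hence $\theta=\tilde\theta$. For $s<0$, both $N(s,\cdot)$ and $\tilde N(s,\cdot)$ are the indicator function of $(0,1-s\theta)$. So $N=\tilde N$ almost everywhere in $\R^2$.

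Suppose that $\varphi(y_0)\ne\tilde\varphi(y_0)$ for some $y_0\in(0,\theta)$. Take a smooth compactly supported function $w\colon\R\to[0,1]$ that equals $1$ near $\varphi(y_0)$ and $0$ near $\tilde\varphi(y_0)$. Put $e=y_0-y$. For large $S$, the area formula gives
\[
F:=\int_{-S}^{S}\int_\R N(s,c)\,w''(c+sy_0)\,dc\,ds
=\int_0^\theta\int_{-S}^{S}|\varphi'(y)-s|\,w''(\varphi(y)+se)\,ds\,dy .
\]
The integrals converge absolutely, because $\varphi'$ is integrable. Put
\[
W(y,s)=w(\varphi(y)+se)-w(\varphi(y_0)).
\]
This function vanishes when $|s|\le S$ and $y$ is close enough to $y_0$. We have $w''(\varphi+se)=e^{-2}\partial_s^2W$ and $e\,\partial_yW=(\varphi'-s)\,\partial_sW$. Integrating by parts on either side of $s=\varphi'(y)$, we find that the inner integral equals
\[
\frac{2W(y,\varphi'(y))}{e^2}-\partial_y\frac{W(y,S)+W(y,-S)}{e}.
\]
This computation assumes $\varphi'(y)<S$. If $S$ is large, the opposite inequality can hold only outside a fixed neighborhood of $y_0$. There $W=-w(\varphi(y_0))$ for $|s|\ge S$, and both the inner integral and the expression above are zero. So the formula holds for all $y\neq y_0$. Integrating it in $y$, we get
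\[
F=2\int_0^\theta\frac{w(\varphi(y)+\varphi'(y)e)-w(\varphi(y_0))}{e^2}\,dy
-2w(\varphi(y_0))\Bigl(\frac1{y_0}+\frac1{\theta-y_0}\Bigr).
\]
The same formula holds for $\tilde\varphi$, since $w$ is constant near $\tilde\varphi(y_0)$ as well. As $w(\varphi(y_0))=1$, we have $F<0$. As $w(\tilde\varphi(y_0))=0$, we have $\tilde F\ge0$. But $F=\tilde F$, a contradiction.
\end{proof}

Proposition~\ref{prop:count} and Lemma~\ref{lem:crofton} prove Theorem~\ref{thm:inv}, modulo Lemmas~\ref{lem:charts}, \ref{lem:surface} and~\ref{lem:asym}.

\section{Asymptotics of the phases}\label{sec:asym}

In this section we prove the three remaining lemmas. Throughout, $D$ denotes either of the derivatives $\partial_u$, $\partial_\delta$ along $\Pi$.

\subsection{Correspondence maps of hyperbolic saddles}

We need a sharper form of the estimates for the Dulac map from \cite[Section~4]{IKS}. A chart on a semitransversal to a separatrix is \emph{natural} if it vanishes on the separatrix and is positive elsewhere.

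\begin{lemma}\label{lem:dulac}
Let $\Delta_\alpha$ be the Dulac map of a saddle with characteristic number $\rho(\alpha)$ in a $C^3$ family, written in natural charts. Then, as $x\to0$, uniformly in small $\alpha$,
\begin{gather*}
\log\Delta_\alpha(x)=\rho(\alpha)\log x+O(1),\qquad
x\,\partial_x\log\Delta_\alpha(x)=\rho(\alpha)+O(x^\kappa),\\
\partial_\alpha\log\Delta_\alpha(x)=\bigl(\partial_\alpha\rho(\alpha)+o(1)\bigr)\log x .
\end{gather*}
\end{lemma}

\begin{proof}
A change of cross-sections or of natural charts multiplies a coordinate by a positive $C^1$ function of that coordinate and $\alpha$. Neither this nor a $C^1$ change of parameters affects the statement. As in \cite{IKS}, straighten the separatrices, rescale, and divide the field by a positive function. We get
\[
\dot x=x,\qquad\dot y=-y\,g(x,y,\alpha)
\]
on the unit square, where $g\in C^1$, $g\ge\kappa>0$ and $g(0,0,\alpha)=\rho(\alpha)$. The cross-sections are $y=1$ and $x=1$.

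The orbit of $(x_0,1)$ reaches $x=1$ at time $T=-\log x_0$. Along it, $x=e^{t-T}$ and $y\le e^{-\kappa t}$. Since $\log\Delta_\alpha(x_0)=-\int_0^Tg\,dt$ and $g=\rho(\alpha)+O(x+y)$, we get the first estimate.

Put $G(t)=\exp\bigl(-\int_t^Tyg_y\bigr)=1+O(e^{-\kappa t})$. The variational equation for $\log y$ gives
\[
\partial_\alpha\log\Delta_\alpha=-\int_0^Tg_\alpha G\,dt,\qquad
x_0\,\partial_{x_0}\log\Delta_\alpha=g\big|_{t=T}-\int_0^Txg_xG\,dt .
\]
The derivative $g_\alpha$ is continuous and equals $\partial_\alpha\rho$ at the origin. The orbit spends a bounded time outside any given neighborhood of the origin. This gives the third estimate.

In the last integral, the segment $[0,T/2]$ contributes $O(x_0^{1/2})$. On $[T/2,T]$ we have $xg_xG=dg/dt+O(e^{-\kappa t})$. Hence
\[
x_0\,\partial_{x_0}\log\Delta_\alpha=g\big|_{t=T/2}+O(x_0^\kappa)=\rho(\alpha)+O(x_0^\kappa).\qedhere
\]
\end{proof}

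\subsection{The surface: proof of Lemma~\ref{lem:surface}}

Let $\Delta^R_\alpha$ be the Dulac map of $R$ from the negative side of $b^s$ on $\Gamma_b$ to the outer side of $r^u$ on $\Gamma_r$. Let $\Delta^L_\alpha$ be the Dulac map of $L$, for the reversed field, from the positive side of $b^u$ to the outer side of $l^s$. Their exponents are $\rho(\alpha)$ and $1/\lambda(\alpha)$. The conditions $b^u=r^s$ and $b^s=l^u$ read
\[
\eps_r=\Delta^R_\alpha(\sigma),\qquad\eps_l=\Delta^L_\alpha(\sigma),\qquad\sigma>0 .
\]
By Lemma~\ref{lem:dulac}, the right-hand sides and their derivatives in the subscript $\alpha$ are $O(\sigma^\kappa)$. For fixed small $\sigma$ and $\delta$, they therefore define a contraction of a fixed small square in the $(\eps_l,\eps_r)$-plane. So the solution exists and is unique. It is $C^1$ by the implicit function theorem. Differentiating the first equation, we get
\[
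D\log\eps_r=\bigl(\rho(\alpha)+O(\sigma^\kappa)\bigr)D\log\sigma+O(|\log\sigma|\,|D\alpha|),
\]
and similarly for $\eps_l$. Here $\partial_u\log\sigma=\log\sigma$ and $\partial_\delta\log\sigma=0$. It follows that $D\eps_l$ and $D\eps_r$ are $O(\sigma^\kappa)(1+|D\alpha|)$. Hence $D\alpha$ is bounded, and
\begin{equation}\label{eq:Dalpha}
\partial_u\alpha=O(\sigma^\kappa),\qquad\partial_\delta\alpha=(0,0,0,1)+O(\sigma^\kappa).
\end{equation}
This proves Lemma~\ref{lem:surface}. The same formula shows that $D\log\eps_r=O(\log\sigma)$, and that $t_0=\log(-\log\eps_r)$ satisfies
\begin{equation}\label{eq:t0}
t_0=u+O(1),\qquad\partial_ut_0=1+o(1),\qquad\partial_\delta t_0=O(1).
\end{equation}

\subsection{The loops}

We prove the part of Lemma~\ref{lem:charts} that concerns $\xi$, and the estimates \eqref{eq:p}. Reversing time then gives \eqref{eq:q}. On $\Gamma_r$ we use the variable $t=\log(-\log x)$. The Poincar\'e map is $P_\alpha=\eps_r+\Delta_\alpha$, where $\Delta_\alpha$ satisfies Lemma~\ref{lem:dulac}.

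\paragraph{The chart.} By Lemma~\ref{lem:dulac}, the map $P_0^{-1}$ takes the form $t\mapsto\Phi(t)$, where
\[
\Phi(t)=t+\Lambda_r+O(e^{-t}),\qquad\Phi'(t)=1+O(e^{-t}).
\]
The remainders are summable along orbits of $\Phi$. So $\Phi^n(t)/\Lambda_r-n$ converges together with its derivative. The limit $\xi$ satisfies $\xi\circ P_0=\xi-1$ and
\begin{equation}\label{eq:dxi}
d\xi/dt=\bigl(1+O(e^{-t})\bigr)/\Lambda_r .
\end{equation}

\paragraph{The winding separatrix.} For $\alpha\in\Pi$, the separatrix $r^u$ meets $\Gamma_r$ at the increasing sequence $x_0=\eps_r$, $x_{j+1}=P_\alpha(x_j)$. Fix a segment $K$ in the positive half of $\Gamma_r$, close to $0$, whose interior contains a fundamental segment of $P_0$. For small $\alpha$, some $x_n$ lies in the interior of $K$. Put $t_j=\log(-\log x_j)$.

Since $\eps_r\le x_j$ and $\rho<1$, we have $\eps_r/\Delta_\alpha(x_j)=O(\eps_r^\kappa)$. Hence $t_{j+1}=t_j-\Lambda_r(\alpha)+O(e^{-t_j})$. Together with \eqref{eq:t0}, this gives
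\[
\sum_{j<n}e^{-t_j}=O(e^{-t_n}),\qquad n=(1+o(1))\,u/\Lambda_r .
\]
Differentiate $\log x_{j+1}=\log(\eps_r+\Delta_\alpha(x_j))$, and divide by $\log x_{j+1}=(\rho(\alpha)+O(e^{-t_j}))\log x_j$. The term with $D\eps_r$ is $O(\eps_r^\kappa\log\sigma)$. By Lemma~\ref{lem:dulac}, we obtain
\[
Dt_{j+1}=\bigl(1+O(e^{-t_j})\bigr)Dt_j-\bigl(\partial_\alpha\Lambda_r(\alpha)+\eta_j\bigr)\cdot D\alpha+O(\sigma^\kappa).
\]
Here $\eta_j$ is bounded and tends to zero with $x_j$, uniformly in $\alpha$. Only a bounded number of the points $x_j$, $j<n$, exceed a given positive number, so $\sum_{j<n}|\eta_j|=o(n)$. Any product of consecutive factors $1+O(e^{-t_j})$, $j<n$, is $1+O(e^{-t_n})$. Also $n\sigma^\kappa\to0$. Solving the recurrence with the help of \eqref{eq:Dalpha} and \eqref{eq:t0}, we get
\begin{equation}\label{eq:tn}
\partial_ut_n=1+O(e^{-t_n})+o(1),\qquad
\partial_\delta t_n=u\bigl(-\Lambda_r'/\Lambda_r+O(e^{-t_n})+o(1)\bigr).
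\end{equation}
The constants in $O(e^{-t_n})$ do not depend on $K$.

\paragraph{The phase.} The correspondence map from $K$ to $C_r$ is $C^1$ in $(x,\alpha)$, and preserves $\xi$ modulo $1$ when $\alpha=0$. Therefore $p=\xi(x_n)+\omega(x_n,\alpha)$ modulo $1$, where $\omega$ is $C^1$ and $\omega(x,0)$ is constant. In particular, $\partial_x\omega=o(1)$ and $\partial_\alpha\omega=O(1)$. Now \eqref{eq:dxi} and \eqref{eq:tn} give \eqref{eq:p}, with $o(1)$ replaced by $O(e^{-t_n})+o(1)$. The function $p$ does not depend on $K$, and $K$ may be taken arbitrarily close to $0$. This proves \eqref{eq:p}.

\subsection{The parabolic cycle}

It remains to prove the part of Lemma~\ref{lem:charts} that concerns $\zeta$, and the estimates \eqref{eq:tau}. Write the Poincar\'e map on $\Gamma_\gamma$ as $P_\alpha(x)=x+d(x,\alpha)$. Let $x_*(\alpha)$ be the point where $d$ attains its minimum $\delta$. For some $a>0$, as $(x,\alpha)\to0$,
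\begin{equation}\label{eq:d}
d=\delta+(a+o(1))(x-x_*)^2,\qquad\partial_\alpha d=(0,0,0,1)+o(1).
\end{equation}
The second relation follows by differentiating $d(x_*(\alpha),\alpha)=\delta$. Below we omit the argument $\alpha$. By Taylor's formula, $d(P(x))=d(x)P'(x)(1+O(d(x)))$. For $\delta\ge0$, multiplying these relations along an orbit gives
\begin{equation}\label{eq:dist}
(P^j)'(x)=\frac{d(P^j(x))}{d(x)}\exp O\bigl(P^j(x)-x\bigr).
\end{equation}

\paragraph{The chart.} For $\alpha=0$ and $x<0$, the series $\sum_jd(P^j(x))$ converges locally uniformly. Hence so does the second limit in \eqref{eq:charts}. It is continuous and positive, and
\begin{equation}\label{eq:dzeta}
\zeta'(x)=\bigl(1+O(x)\bigr)/d(x),\qquad\zeta'(P(x))P'(x)=\zeta'(x).
\end{equation}
By the second relation, $\zeta\circ P-\zeta$ is constant. By the first one, it tends to $1$ as $x\to0$. This completes the proof of Lemma~\ref{lem:charts}.

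\paragraph{The phase.} Fix a point $x_J(\alpha)>0$ of the stable separatrix of $J$ on $\Gamma_\gamma$ that depends smoothly on $\alpha$. Fix a segment $K$ in the negative half of $\Gamma_\gamma$, close to $0$, whose interior contains a fundamental segment of $P_0$. For small $\alpha\in\Pi$ there is an orbit $x_0,\dots,x_n=x_J$ of $P$ with $x_0$ in the interior of $K$. Differentiate the equality $P^n(x_0)=x_J$ and use \eqref{eq:dist}:
\begin{equation}\label{eq:x0}
\frac{Dx_0}{d(x_0)}=O(|D\alpha|)-\sum_{j=0}^{n-1}\frac{\partial_\alpha d(x_j)\cdot D\alpha}{d(x_{j+1})}\exp O(x_{j+1}-x_0).
\end{equation}
The terms with $x_j$ outside a given neighborhood of $0$ contribute $O(|D\alpha|)$. Further, $x_{j+1}-x_j=d(x_j)$, and on $[x_j,x_{j+1}]$ the function $d$ varies by a factor that tends to $1$ as $(x_j,\alpha)\to0$. So by \eqref{eq:d},
\[
\sum_{j=0}^{n-1}\frac1{d(x_{j+1})}=(1+o(1))\int_\R\frac{dx}{(\delta+ax^2)^2}=(\mu+o(1))\,\delta^{-3/2},\qquad\mu=\frac{\pi}{2\sqrt a}.
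\]
Substituting \eqref{eq:Dalpha} and \eqref{eq:d} into \eqref{eq:x0}, we obtain
\[
\frac{\partial_ux_0}{d(x_0)}=O(\sigma^\kappa\delta^{-3/2}),\qquad
\frac{\partial_\delta x_0}{d(x_0)}=-\bigl(\mu+O(x_0)+o(1)\bigr)\delta^{-3/2}.
\]
The constant in $O(x_0)$ does not depend on $K$. As for the loop, $\tau=\zeta(x_0)+\omega(x_0,\alpha)$ modulo $1$, where $\omega$ is $C^1$ and $\omega(x,0)$ is constant. By \eqref{eq:dzeta} we get \eqref{eq:tau}, with $o(1)$ replaced by $O(x_0)+o(1)$. Since $K$ may be taken arbitrarily close to $0$, this proves \eqref{eq:tau}.

The Asymptotic Lemma is proved, and with it Theorems~\ref{thm:main}--\ref{thm:inv}.

\section{Perspective}\label{sec:persp}

\subsection{Fewer parameters}

Theorem~\ref{thm:main} leaves the cases of two and three parameters open. Generic two-parameter families are expected to be structurally stable \cite{IKS,GKS}. This has been verified for particular classes, see for instance \cite{D}.

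\begin{problem}
Is there an open set of three-parameter families whose weak topological classification has a functional invariant?
\end{problem}

Our construction has two parts. The first is a pair of winding numbers that are tied to each other on a subfamily; in the examples known to us this costs codimension three. The second is an open set of orbits that go from one degenerate object to another; here this costs one more parameter. This count suggests that four is the minimum, but it is not a proof.

\subsection{Functions of several variables}

The proof uses three phases on a two-dimensional surface. If a generic fifth parameter is added, then $\nu$ depends on it and the three phases become independent, so the argument no longer applies. In particular, we obtain nothing new about invariants that are functions of several variables.

\begin{problem}
Let $d\ge2$. Can a function of $d$ variables be an invariant of the weak topological classification of an open set of $(d+3)$-parameter families?
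\end{problem}

\end{document}
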